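\documentclass[11pt]{article}
\usepackage[top=1in,bottom=1in,left=1.3in,right=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\gl}{\mathbf{GL}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\trans}{^\top}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}
\newtheorem{corol}[theo]{Corollary}
\numberwithin{equation}{section}

\begin{document}

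\title{A short proof of the set-theoretic salmon theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Friedland and Gross that the complex $4\times4\times4$ tensors of border rank at most $4$ are cut out by the Strassen equations of degree $5$, the Landsberg--Manivel equations of degree $6$ and the symmetrization equations of degree $9$. The proof includes the reduction to $3\times3\times4$ tensors and needs no machine computation.
\end{abstract}

\section{Introduction}

Denote by $V_r(m,n,l)$ the closure in $\C^{m\times n\times l}$ of the set of tensors of rank at most $r$. Allman's salmon problem of 2007 asks for the ideal of $V_4(4,4,4)$. It is conjectured that this ideal is generated in degrees $5$, $6$ and $9$; see \cite[\S2]{Stu} and \cite{BO}. The equations of degrees $5$ and $9$ go back to Strassen \cite{Str}. Those of degree $6$ come from ten polynomials on $\C^{3\times3\times4}$, the \emph{LM-polynomials}, found by Landsberg and Manivel \cite{LM04}.

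The set-theoretic statement was established in several steps. Landsberg and Manivel \cite{LM08} proposed a reduction to $V_4(3,3,4)$. Friedland \cite[\S\S3,\,5]{Fr} corrected its proof, using a normal form for certain spaces of singular matrices and the theorem of Guralnick and Sethuraman on commuting triples \cite{GS}. He also cut out $V_4(3,3,4)$ in degrees $9$ and $16$, by a case analysis of a left and a right symmetrizer \cite[Theorem 4.5]{Fr}. Bates and Oeding \cite{BO} found numerically that degrees $6$ and $9$ suffice. Friedland and Gross \cite{FG} proved this by redoing one case of Friedland's analysis, with the help of a symbolic computation. For concise tensors there are now other equations and a classification \cite{JLP,JJ24}, but the theorem considered here also covers the tensors that are not concise. See \cite{JJ26} for recent work toward the ideal-theoretic problem.

Our purpose is to replace this whole chain of arguments by a short one. There are two main simplifications. The first is a closed formula. In terms of the four frontal sections of a $3\times3\times4$ tensor, the LM-polynomial of highest weight is
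\begin{equation}\label{trace}
(\det X_1)^2\,\tau(X_1^{-1}X_2,\,X_1^{-1}X_3,\,X_1^{-1}X_4),
\qquad \tau(A,B,C):=\tr(ABC-ACB).
\end{equation}
On block triangular matrices this expression depends only on the diagonal blocks. As a result one symmetrizer is enough, and both the analysis of pairs of symmetrizers and the symbolic computation disappear.

The second concerns $4\times4\times4$ tensors. If such a tensor satisfies the equations of degree $5$ and does not fit in a $3\times3\times4$ format, we show that it is a limit of tensors whose sections in one direction are
\begin{equation}\label{NM}
N_1M,\quad N_2M,\quad N_3M,\quad M,\qquad\text{where } N_iN_j=N_jN_i \text{ for all } i,j.
\end{equation}
Here $M$ may be singular. Thus a single border rank estimate covers all these tensors.

The overall division into cases, the treatment of an invertible symmetrizer and the necessity of the equations of degrees $5$ and $9$ follow \cite{LM08,Fr}. Other borrowed steps are credited, and reproved, where they occur. Beyond linear algebra and the definition of the equations, we use only B\'ezout's theorem for two conics and the first fundamental theorem on matrix invariants.

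The paper is arranged as follows. In \S2 we characterize $V_4(3,3,4)$. In \S3 we bound the border rank of the tensors \eqref{NM}, and in \S4 we bring tensors with only singular sections to that form. In \S5 we state the equations of $V_4(4,4,4)$ and finish the proof.

\section{Equations for $V_4(3,3,4)$}

The \emph{$l$-sections} $X_{1,l},X_{2,l},\ldots$ of a tensor $\cX=[x_{i,j,k}]$ are the matrices obtained by fixing its $l$th index, and $\X_l$ is their span. If $\X_l$ lies in the span of four matrices of rank at most one, then $\cX$ has rank at most $4$. The condition of having border rank at most $4$ is preserved by limits, by permutations of the factors and by linear maps in each factor. In particular, it holds on a linear space of tensors once it holds for a generic member. We write $\e_i$ for the standard basis vectors and put $E_{ij}=\e_i\e_j\trans$.

In this section $\cX\in\C^{3\times3\times4}$, and $X_k=X_{k,3}$ are its frontal sections. Consider the two linear systems
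\begin{equation}\label{sym}
LX_k=(LX_k)\trans\quad(k=1,\ldots,4),\qquad\qquad
X_kR=(X_kR)\trans\quad(k=1,\ldots,4)
\end{equation}
in $L,R\in\C^{3\times3}$. Each has $12$ equations and $9$ unknowns. The \emph{symmetrization conditions} say that the $9\times9$ minors of both systems vanish, that is, that there are solutions $L\ne0$ and $R\ne0$.

The ten LM-polynomials are a basis of an irreducible $\gl(3)\times\gl(3)\times\gl(4)$-module of sextics of type
\[
S_{(2,2,2)}\C^3\otimes S_{(2,2,2)}\C^3\otimes S_{(3,1,1,1)}\C^4;
\]
see \cite{LM04} and \cite[\S2]{BO}. This description is all that we assume about them. Let $F(X_1,X_2,X_3,X_4)$ be a highest weight vector of this module.

\begin{theo}[Friedland--Gross]\label{th334}
A tensor $\cX\in\C^{3\times3\times4}$ lies in $V_4(3,3,4)$ if and only if it satisfies the symmetrization conditions and is a zero of the LM-polynomials.
\end{theo}

We begin by computing $F$. For block diagonal sections, the factorization \eqref{restr} below was found by computer in \cite{FG}.

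\begin{lemma}\label{LM}
After rescaling, $F$ equals \eqref{trace} whenever $X_1$ is invertible. Moreover, suppose that
\begin{equation}\label{block}
X_k=\begin{bmatrix}Y_k&\w_k\\0&z_k\end{bmatrix},\qquad Y_k\in\C^{2\times2},\quad k=1,\ldots,4.
\end{equation}
Let $f(Y_1,\ldots,Y_4)$ be the determinant of $Y_1,\ldots,Y_4$ in the basis $E_{11},E_{12},E_{21},E_{22}$. Then
\begin{equation}\label{restr}
F(X_1,\ldots,X_4)=-z_1^2\,f(Y_1,\ldots,Y_4).
\end{equation}
\end{lemma}

\begin{proof}
As $S_{(2,2,2)}\C^3$ is the square of the determinant, replacing each $X_k$ by $PX_kQ$ multiplies $F$ by $(\det P\det Q)^2$. Being a highest weight vector of weight $(3,1,1,1)$, the polynomial $F$ is linear in each of $X_2,X_3,X_4$, and is unchanged when a multiple of $X_j$ is added to $X_k$ for $j<k$. So $F(I,A,B,C)$ is an alternating trilinear form, invariant under simultaneous conjugation.

By the first fundamental theorem \cite{Pr}, every invariant trilinear form is a linear combination of $\tr(ABC)$, $\tr(ACB)$ and
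\[
\tr A\,\tr (BC),\quad \tr B\,\tr (AC),\quad \tr C\,\tr (AB),\quad \tr A\,\tr B\,\tr C.
\]
Antisymmetrization kills the last four. Hence $F(I,A,B,C)=c\,\tau(A,B,C)$. Taking $P=X_1^{-1}$ and $Q=I$ shows that $F$ is $c$ times \eqref{trace}, and $c\neq0$ because $F\ne0$.

For $2\times2$ matrices we have $\tau(A,B,C)=-f(I,A,B,C)$. Indeed, both sides are alternating trilinear forms on the three dimensional space $\C^{2\times2}/\C I$, and both equal $1$ at $(E_{11},E_{12},E_{21})$. Now assume \eqref{block}. By continuity we may take $X_1$ invertible. The $1\times1$ blocks contribute nothing to $\tau$, so
\[
F=-z_1^2(\det Y_1)^2f(I,Y_1^{-1}Y_2,Y_1^{-1}Y_3,Y_1^{-1}Y_4).
\]
Left multiplication by $Y_1$ on $\C^{2\times2}$ has determinant $(\det Y_1)^2$, which gives \eqref{restr}.
\end{proof}

It suffices to check the necessity in Theorem \ref{th334} on a generic sum of four rank one tensors. Its frontal sections are combinations of $\bu_i\bv_i\trans$, $i=1,\ldots,4$. Any two ordered quadruples of general points in $\mathbb P^2$ are projectively equivalent, so some invertible $L$ maps each $\bu_i$ to a multiple of $\bv_i$. Then $L$ and $R=(L^{-1})\trans$ solve \eqref{sym}. To see that $F(\cX)=0$, replace $X_k$ by the symmetric matrix $LX_k$. Transposition and a cyclic shift then interchange the two traces in \eqref{trace}. So $F$ vanishes on $V_4(3,3,4)$, and by irreducibility all LM-polynomials do.

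For the sufficiency, let $L\neq0$ solve \eqref{sym}. For invertible $P,Q$ we may replace $X_k$ by $PX_kQ$ and $L$ by $Q\trans LP^{-1}$. Thus only the rank of $L$ matters.

\subsection{The case $\rank L\ge2$}\label{rank2}

Here the existence of $L$ alone implies that $\cX\in V_4(3,3,4)$. Suppose first that $L=I$, so the $X_k$ are symmetric. We may assume that they are generic symmetric matrices. Then $\X_3$ is cut out by two generic linear equations in the six dimensional space of symmetric matrices. Evaluated at $\bu\bu\trans$, these equations define two generic conics in $\mathbb P^2$. The conics meet in four points $\bu_1,\ldots,\bu_4$, no three of them collinear. The four matrices $\bu_i\bu_i\trans$ are therefore independent, and they span $\X_3$. This settles the case $\rank L=3$.

If $L=\diag(1,1,0)$, then $X_k$ is the value at $\eps=0$ of a matrix
\[
X_k(\eps)=\begin{bmatrix}Y_k&\eps\w_k\\ \w_k\trans&z_k\end{bmatrix},\qquad Y_k=Y_k\trans\in\C^{2\times2}.
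\]
Since $\diag(1,1,\eps)X_k(\eps)$ is symmetric, $\cX$ is a limit of tensors of the kind just treated.

\subsection{The case $\rank L=1$}

Take $L=\diag(0,0,1)$. Then the sections have the form \eqref{block}. The span of the LM-polynomials is stable under permutations of the sections, so \eqref{restr} gives $z_k^2f(Y_1,\ldots,Y_4)=0$ for every $k$.

If all $z_k$ vanish, then $\cX$ is a $2\times3\times4$ tensor, which we regard as a pair of $4\times4$ matrices. A generic such pair has the form $PD_1Q,PD_2Q$ with $D_1,D_2$ diagonal. Hence the border rank is at most $4$.

Otherwise $Y_1,\ldots,Y_4$ lie in a hyperplane of $\C^{2\times2}$. The bilinear form $(Y,M)\mapsto(YM)_{12}-(YM)_{21}$ is nondegenerate, so this hyperplane is $\{Y: YM\text{ is symmetric}\}$ for some $M\neq0$. It varies continuously with $M$. After an arbitrarily small change of $M$ and of the $Y_k$, we may therefore assume that $M$ is invertible. Now $M\trans\oplus0$ has rank $2$, and each $(M\trans\oplus0)X_k\trans=(Y_kM)\trans\oplus0$ is symmetric. So \S\ref{rank2} applies to the sections $X_k\trans$. This proves Theorem \ref{th334}.\qed

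\section{The case of an invertible section}

A space of $4\times4$ matrices satisfies the \emph{Strassen commutative conditions} if
\begin{equation}\label{strassen}
U_1(\adj U_2)U_3=U_3(\adj U_2)U_1
\end{equation}
for all its members $U_1,U_2,U_3$, where $\adj$ denotes the adjugate.

\begin{claim}\label{comm}
Let $\cX\in\C^{4\times4\times4}$. If for some $l$ its $l$-sections have the form \eqref{NM}, with $M,N_i\in\C^{4\times4}$, then $\cX\in V_4(4,4,4)$. The same conclusion holds if some $\X_l$ satisfies \eqref{strassen} and contains an invertible matrix.
\end{claim}

This rests on the following result of Guralnick and Sethuraman \cite{GS}, for which we give a direct proof. Its first paragraph is the known argument for the Motzkin--Taussky theorem \cite{MT,Gu}. Splitting the spectrum by a perturbation is also a standard device; see for example \cite{HO}.

\begin{lemma}\label{triples}
For $n\le4$, every commuting triple $N_1,N_2,N_3\in\C^{n\times n}$ is a limit of simultaneously diagonalizable triples.
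\end{lemma}

\begin{proof}
Consider first a commuting pair $A,B$. Shifting the Jordan blocks of $A$ to distinct eigenvalues gives a nonderogatory matrix $Z$ that commutes with $A$. For all but finitely many $\eps$ the matrix $B+\eps Z$ is nonderogatory, and so $A=\phi(B+\eps Z)$ for some polynomial $\phi$. The pairs $(\phi(C),C)$, with $C$ diagonalizable and close to $B+\eps Z$, then approximate $(A,B)$. Hence the lemma holds whenever one $N_i$ is a polynomial in the other two.

We now use induction on $n$. If some $N_i$ has two distinct eigenvalues, the triple is a direct sum of smaller ones and we are done. So, after subtracting scalars, the $N_i$ generate a nilpotent commutative algebra $\fm$. If they are dependent modulo $\fm^2$, then two of them generate $\fm$ and the first paragraph applies. Assume that they are independent modulo $\fm^2$.

We show that $\fm^2=0$. Suppose not; then $\dim\fm\ge4$. Let $\U$ and $\U'$ be the spans of all columns and of all rows of the matrices in $\fm$. If $\C^n=\C\x+\U$ for some $\x$, then iteration and nilpotency give $\C^n=(\C I+\fm)\x$. By commutativity, $N\mapsto N\x$ is then injective on $\C I+\fm$, which is impossible since this space has dimension at least $5$. So $\dim\U\le n-2\le2$, and likewise $\dim\U'\le2$. The inclusion $\fm\subseteq\U\otimes\U'$ is therefore an equality. Thus $\bu\bv\trans$ is nilpotent, that is $\bv\trans\bu=0$, for all $\bu\in\U$ and $\bv\in\U'$. This gives $\fm^2=0$, a contradiction.

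In a suitable basis we now have
\[
N_i=\begin{bmatrix}0&B_i\\0&0\end{bmatrix},\qquad B_i\in\C^{a\times b},\quad a+b=n,\quad ab\ge3.
\]
Up to transposition, $(a,b)$ is $(1,3)$ or $(2,2)$. All triples of this shape commute, so we may take the $B_i$ generic. After a block diagonal conjugation, $N_1=E_{12}$ and $N_2=E_{13}$ in the first case, and $B_1,B_2$ are diagonal in the second. Then $N_1$ and $N_2$ commute with $D=\diag(0,0,0,1)$, respectively $D=\diag(0,1,0,1)$. In the commuting triple $N_1,N_2,N_3+\eps D$ the last matrix has the eigenvalues $0$ and $\eps$. For $\eps\ne0$ this case has been settled, and we let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Claim \ref{comm}]
By Lemma \ref{triples} we may assume in \eqref{NM} that $N_i=SD_iS^{-1}$ with $D_i$ diagonal. Then all four sections lie in the span of the matrices $SE_{jj}S^{-1}M$, $j=1,\ldots,4$, which have rank at most one.

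For the second assertion, change the basis in the $l$th factor so that $M=X_{4,l}$ is invertible. By \eqref{strassen} with $U_2=M$, the matrices $N_i=X_{i,l}M^{-1}$ commute.
\end{proof}

\section{The case where all sections are singular}

\begin{claim}\label{sing}
Let $\cX\in\C^{4\times4\times4}$, and suppose that none of $\X_1,\X_2,\X_3$ contains an invertible matrix. If $\dim\X_1=\dim\X_2=4$ and $\X_3$ satisfies \eqref{strassen}, then $\cX\in V_4(4,4,4)$.
\end{claim}

The proof occupies this section. We view $\cX$ as the matrix $X=\sum_k\xi_kX_{k,3}$ of linear forms in $\xi=(\xi_1,\ldots,\xi_4)\trans$. Spans, linear dependence, and row and column operations are all taken over $\C$. These operations, and transposition of $X$, preserve the hypotheses. For nonzero $\bu,\bv\in\C^4$ the following hold.
\begin{itemize}
\item[(a)] $X\bu\neq0$ and $\bv\trans X\ne0$.
\item[(b)] The four entries of $X\bu$ are linearly dependent, and so are those of $\bv\trans X$.
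\item[(c)] If $Y\bu=0$ and $\bv\trans Y=0$ for some $Y\in\X_3$ of rank $3$, then all eight entries of $X\bu$ and $\bv\trans X$ are multiples of one linear form.
\end{itemize}
Since $X\bu=(\sum_ju_jX_{j,2})\xi$, and similarly for rows, (a) and (b) restate the hypotheses on $\X_1$ and $\X_2$. In (c), $\adj Y$ is a nonzero multiple of $\bu\bv\trans$. So \eqref{strassen} with $U_2=Y$ says that $\alpha\wedge\beta=0$ for each entry $\alpha$ of $X\bu$ and each entry $\beta$ of $\bv\trans X$, and (c) follows from (a). We also need a simple fact.
\begin{itemize}
\item[(d)] A $2\times2$ matrix of linear forms with zero determinant has dependent rows or dependent columns.
\end{itemize}
Indeed, let $ad=bc$ with, say, $a\ne0$. Then $a$ divides $b$ or $c$, so $(b,d)=\lambda(a,c)$ or $(c,d)=\lambda(a,b)$ for some $\lambda\in\C$.

Property (c) and the relations \eqref{schur} below are also the starting point of \cite[Theorem 3.1]{Fr}. Those relations, and the structure of spaces of matrices of rank $2$, are classical; see \cite{At}.

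\begin{lemma}\label{normal}
By row and column operations, and possibly a transposition, $X$ can be brought to the form
\begin{equation}\label{shape}
\begin{bmatrix}h_{11}&h_{12}&h_{13}&p\\h_{21}&h_{22}&h_{23}&q\\0&0&0&s\\0&0&0&t\end{bmatrix},
\end{equation}
where $s,t$ are independent and $H=[h_{ij}]$ satisfies one of the conditions
\[
\textup{(I)}\ \ h_{ij}\in\spn(s,t)\text{ for all }i,j;\qquad\qquad
\textup{(II)}\ \ H=\begin{bmatrix}s&t&g\\0&0&h\end{bmatrix}\text{ for some forms }g,h.
\]
\end{lemma}

\begin{proof}
Whenever $X$ has the shape \eqref{shape}, the forms $s,t$ are independent by (a). Let $r\in\{1,2,3\}$ be the largest rank in $\X_3$. We may assume that $Y=I_r\oplus0\in\X_3$. Write
\[
X=\begin{bmatrix}G&B\\C&D\end{bmatrix},\qquad G=[g_{ij}]\text{ of size }r\times r.
\]
As $Y+\eps X$ has rank at most $r$, its Schur complement $\eps D-\eps^2C(I+\eps G)^{-1}B$ vanishes. Expanding in $\eps$ gives
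\begin{equation}\label{schur}
D=0,\qquad CG^jB=0\quad(j\ge0).
\end{equation}
By (a), the columns of $B$ are independent, and so are the rows of $C$.

We have $B=\x\beta$ and $C=\gamma\y\trans$ for nonzero constant vectors $\x,\y\in\C^r$, a nonzero row $\beta$ of linear forms and a nonzero column $\gamma$ of linear forms. For $r=1$ this is trivial. For $r=2$ it follows from (d), because $CB=0$ forces $\det B=\det C=0$. For $r=3$ it follows from (c) with $\bu=\bv=\e_4$. Now \eqref{schur} gives $\y\trans G^j\x=0$ for all $j\ge0$. In particular $\y\trans\x=0$. So $r\ge2$, and after conjugating $X$ by a matrix $S\oplus I_{4-r}$ we have $\x=\e_1$ and $\y=\e_r$. The relation for $j=1$ reads $g_{r1}=0$.

\emph{The case $r=2$.} Here $X$ vanishes outside its first row and second column. Moving that column to the end gives \eqref{shape}, with the second row of $H$ equal to zero. By (a), the forms $h_{11},h_{12},h_{13}$ are independent. Apply (b) to the first row and to its sums with the third and with the fourth row. It shows that $p$, $p+s$ and $p+t$ lie in $\spn(h_{11},h_{12},h_{13})$. Hence $s$ and $t$ lie there too, and operations on the first three columns give (II).

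\emph{The case $r=3$.} The relation for $j=2$ reads $g_{32}g_{21}=0$. If $g_{32}=0$, rows $3$ and $4$ vanish outside column $3$. If $g_{21}=0$, columns $1$ and $4$ vanish outside row $1$. So permutations, and possibly a transposition, give the shape \eqref{shape}.

For a matrix of rank $3$ and of this shape, the right null vector $\bu$ lies in $\spn(\e_1,\e_2,\e_3)$ and the left null vector $\bv$ lies in $\spn(\e_3,\e_4)$. The last entry of $\bv\trans X$ is then a nonzero element of $\spn(s,t)$. Let $\U\subseteq\spn(\e_1,\e_2,\e_3)$ be the span of the right null vectors of all rank $3$ matrices in $\X_3$. By (c) and linearity, $X\bu$ has its entries in $\spn(s,t)$ for every $\bu\in\U$. Since the matrices of rank $3$ are dense in $\X_3$, (a) gives $\dim\U\ge2$.

If $\dim\U=3$ we have (I). Otherwise, operating on the first three columns, we may assume that $\U=\spn(\e_1,\e_2)$. Then the left $2\times2$ block of $H$ has entries in $\spn(s,t)$ and is singular for generic $\xi$. By (a) and (d), an operation on the first two rows makes its second row zero. By (a), its first row is then a basis of $\spn(s,t)$. An operation on the first two columns gives (II).
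\end{proof}

\begin{proof}[Proof of Claim \ref{sing}]
Let $X$ be as in Lemma \ref{normal}, and write its last column as $\w=(p,q,s,t)\trans=M\xi$. It is enough to write the first three columns as $N_1\w,N_2\w,N_3\w$ with commuting constant matrices $N_i$, if necessary after an arbitrarily small change of $X$. The $2$-sections then have the form \eqref{NM}, and Claim \ref{comm} applies.

In case (I) we can take each $N_i$ to vanish outside its upper right $2\times2$ block. Then all products $N_iN_j$ are zero.

In case (II), apply (b) to row $1$ plus $\lambda$ times row $2$, and to column $4$ plus $\lambda$ times column $3$. For the classes of linear forms modulo $\spn(s,t)$ we get
\[
(g+\lambda h)\wedge(p+\lambda q)=0,\qquad(p+\lambda g)\wedge(q+\lambda h)=0\qquad(\lambda\in\C).
\]
The constant and quadratic terms give $g\wedge p=h\wedge q=p\wedge q=g\wedge h=0$. The linear terms give $g\wedge q\pm h\wedge p=0$. So all six products vanish, and $g,h,p,q\in\spn(s,t,z)$ for a single form $z$. After replacing $q$ by $q+\eps z$ with $\eps\ne0$ small, we have $g,h\in\spn(q,s,t)$. We can now take $N_1=E_{13}$, $N_2=E_{14}$, and an $N_3$ whose first column and last two rows are zero. Then $N_iN_j=0$ for all $i\ne j$.
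\end{proof}

\section{Equations for $V_4(4,4,4)$}

Let $\cX\in\C^{4\times4\times4}$. For $l\in\{1,2,3\}$ and $P,Q\in\C^{4\times4}$, let $\cY(P,Q,l)\in\C^{3\times3\times4}$ be the tensor whose frontal sections are the upper left $3\times3$ blocks of $PX_{k,l}Q$, $k=1,\ldots,4$.

\begin{theo}[Friedland--Gross]\label{main}
The tensor $\cX$ lies in $V_4(4,4,4)$ if and only if the following hold for $l=1,2,3$.
\begin{enumerate}
\item The space $\X_l$ satisfies the Strassen commutative conditions \eqref{strassen}.
\item The LM-polynomials vanish on $\cY(P,Q,l)$ for all $P,Q$.
\item The tensor $\cY(P,Q,l)$ satisfies the symmetrization conditions for all $P,Q$.
\end{enumerate}
\end{theo}

Expand these identities in the coordinates of $U_1,U_2,U_3$ with respect to the $l$-sections, and in the entries of $P$ and $Q$. The coefficients are finitely many polynomials in $\cX$, of degrees $5$, $6$ and $9$ respectively. They are the equations of \cite[\S4]{FG}.

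\begin{proof}
For a generic sum of four rank one tensors there are invertible $S,T$ such that every member of $\X_l$ has the form $SDT$ with $D$ diagonal. Such matrices satisfy \eqref{strassen}, so condition 1 holds on $V_4(4,4,4)$. If $\cX\in V_4(4,4,4)$ then $\cY(P,Q,l)\in V_4(3,3,4)$, and Theorem \ref{th334} gives conditions 2 and 3.

Conversely, assume the three conditions. If some $\X_l$ contains an invertible matrix, we apply Claim \ref{comm}. Suppose that none does. Among the three spaces $\X_l$, either two have dimension $4$ or two have dimension at most $3$. Permute the factors so that these two are $\X_1$ and $\X_2$. In the first case we apply Claim \ref{sing}. In the second case the frontal sections have a common left null vector and a common right null vector. So for some invertible $P,Q$ the last row and column of every $PX_{k,3}Q$ vanish. Then $\cX$ has the same border rank as $\cY(P,Q,3)$, which is at most $4$ by Theorem \ref{th334}.
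\end{proof}

\end{document}
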